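# Second order radiative corrections for electron proton elastic scattering with calorimetric detection of the electron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the effect of hard photons emitted in a narrow cone around the scattered electron in elastic $ep$ scattering. The ratio of the cross sections measured with a calorimeter and with a spectrometer is obtained in closed form at order $\alpha^2$, including the constant term, for arbitrary proton structure and polarizations. The photonic corrections exponentiate: apart from a known soft photon factor, the logarithm of the ratio is linear in the collinear logarithm to all orders. Hard collinear emission does not compensate the charge-odd soft photon correction.

## I. Introduction

The proton form factors obtained from the Rosenbluth separation and from recoil polarization [1] disagree at large momentum transfer $Q^2$ [2]. This has renewed the interest in radiative corrections (RC) beyond the classical first order calculations [3, 4].

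In Ref. [5] the scattered electron was assumed to enter a calorimeter, which also collects the photons in a cone around it. One hard photon was included, at first order and for a point-like proton. It was concluded that this contribution nearly cancels the charge-odd soft photon term of Ref. [4].

Higher orders have been studied since. For an electron accompanied by soft photons only, the two-loop correction and its resummation were given in Ref. [6]. Second order corrections with general cuts can be integrated numerically [7, 8], and the first order has been recalculated with form factors inside the loops [9]. For the cone, the closed formula [10] is of first order. In Ref. [11] it was built into a factorization formula for nucleon targets, with higher orders approximated by exponentiation.

Related second order results exist for other processes. Logarithmic terms are known for calorimetric Bhabha scattering [12] and for QCD cone jets [13]. The two-loop anti-$k_T$ jet function was found numerically [14]. To our knowledge, the complete second order cone correction has not been given analytically.

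This correction is the subject of the present paper. In Section II we state the result, Eqs. (2)–(4), and derive its all-order structure. Hard photon emission is calculated in Section III. In Section IV we calculate the term needed to restore the electron mass. Section V treats the charge-odd term and the polarization observables.

## II. Formalism

Consider $e^-(p_1)+p(p_2)\to e^-(p_3)+p(p_4)+\text{photons}$, with exactly one charged lepton in the final state. Its spin is not observed. The electron mass is $m$, the target has mass $M$ and charge $Z$, and the beam energy is $E$. We compare two selections:

* Spectrometer: the detected momentum is $p_J=p_3$.
* Calorimeter: $p_J$ also includes every photon whose angle to the scattered electron satisfies $\cos\theta_{\gamma e}>1-\eta$, as in Ref. [5].

Let $\theta_e$ be the polar angle of $p_J$, $\rho=1+(E/M)(1-\cos\theta_e)$ and $E'=E/\rho$. In both cases we require

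$$(p_1+p_2-p_J)^2-M^2<2ME\,\Delta ,\tag{1}$$

with the cut below the pion threshold. For the spectrometer this is the usual cut $E_3>(1-\Delta)E'$. Throughout, we drop terms suppressed by powers of $\Delta$, of the cone angle $\sqrt{2\eta}\ll\theta_e$, or of $m/(E'\sqrt{2\eta})$.

We use $a=\alpha/2\pi$, $L=\ln(2\eta E'^2/m^2)$, $\zeta_n=\zeta(n)$, and $\gamma$ for Euler's constant. Our result is

$$R\equiv\frac{d\sigma_{cal}}{d\sigma_{sp}}=\frac{F\big(b-2a(L-1)\big)}{F(b)}\exp\Big\{af_1+a^2f_2+\sum_{n\ge3}a^n(c_n-d_nL)\Big\},\tag{2}$$

$$f_1=2(L-1)\ln\frac1\Delta-\frac32L+\frac92-4\zeta_2,\tag{3}$$

$$\boxed{f_2=-\Big(\frac{29}{8}-6\zeta_2+8\zeta_3\Big)L+\frac{159}{16}-\frac{205}{16}\zeta_2-8\zeta_3+37\zeta_4}\tag{4}$$

that is, $f_2\simeq-3.372\,L+19.291$. The $c_n$ and $d_n$ are pure numbers, which we do not calculate. Further, $F(b)=e^{-\gamma b}/\Gamma(1+b)$, and $b\,d\omega/\omega$ is the soft photon spectrum [4]:

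$$b=4a\Big[\ln\frac{Q^2}{m^2}-1+2Z\ln\rho+Z^2\Big(\frac1{2\beta_p}\ln\frac{1+\beta_p}{1-\beta_p}-1\Big)\Big],\tag{5}$$

where $\beta_p$ is the velocity of the recoil proton. The term $f_1$ is the known first order result [10].

Through order $\alpha^2$, closed lepton loops do not affect $R$. The only such loop in the one-loop correction to single emission is the vacuum polarization of the exchanged photon, which cancels in the ratio. Beyond this order, Eq. (2) refers to photonic corrections.

Our starting point is the standard leading power factorization of soft photons [15], of the lepton mass [16, 17] and of narrow cones [13]; see Refs. [6, 11] for nucleon targets. In $4-2\epsilon$ dimensions it reads

$$d\sigma_{sp}=H\,\mathcal V\,\mathcal S_{sp},\qquad d\sigma_{cal}=H\,\mathcal N\sum_n\int d\mathcal J^{(n)}\,\mathcal S^{(n)}_{cal}.\tag{6}$$

The factors have the following meaning.

* $H$ contains the proton structure, multiphoton exchange, the spin dependence, and the collinear factor of the incident electron.
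* $\mathcal V$ is the virtual collinear factor of the scattered electron.
* $d\mathcal J^{(n)}$ is the probability for a massless electron to emit $n$ hard photons inside the cone, virtual corrections included. By parity it does not depend on the helicity.
* $\mathcal N$ is the probability that the emission at angles of order $m/E'$, deep inside the cone, produces only photons.
* $\mathcal S$ describes the soft photons, restricted by Eq. (1).

For a general jet definition, $\mathcal S^{(n)}_{cal}$ depends on the hard configuration, which gives rise to non-global logarithms [13]. Here the only charged particle in the cone lies exactly on its axis. Soft photons outside the cone therefore see the same current for every configuration. The sum in Eq. (6) reduces to $J\,\mathcal S_{cal}$, with $J=\sum_n\int d\mathcal J^{(n)}$, and

$$R=\frac{J\,\mathcal N}{\mathcal V}\,\frac{\mathcal S_{cal}}{\mathcal S_{sp}}.\tag{7}$$

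We write $\bar x=1-x$ and

$$\kappa=\Big(\frac{\mu^2}{2\eta E'^2}\Big)^{\epsilon},\quad \kappa_m=\Big(\frac{\mu^2}{m^2}\Big)^{\epsilon},\quad \Gamma_k=e^{-k\gamma\epsilon}\Gamma(1-k\epsilon)=\exp\sum_{n\ge2}\frac{\zeta_n(k\epsilon)^n}{n}.$$

Photon angles are transverse vectors $\theta$, measured from the final electron in units of $\sqrt{2\eta}$. Their measure is $[d\theta]=e^{\gamma\epsilon}d^{2-2\epsilon}\theta/\pi^{1-\epsilon}$, with radial part $d\theta^2(\theta^2)^{-\epsilon}/\Gamma_1$.

Each soft factor is the exponential of its first order term, multiplied by $F$ because the cut acts on the sum of the photon energies [15]. The two exponents differ by the emission inside the cone with energy fraction $x>\Delta$:

$$a\kappa\int_\Delta^\infty\frac{2\,dx}{x^{1+2\epsilon}}\int_{\theta<1}\frac{[d\theta]\,\theta^2}{(\theta^2+e^{-L})^2}=\frac{a\Delta^{-2\epsilon}}{\epsilon^2}\Big[(1-\epsilon)\Gamma_{-1}\kappa_m-\frac{\kappa}{\Gamma_1}\Big].\tag{8}$$

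The spectrum outside the cone is thus $[b-2a(L-1)]\,d\omega/\omega$. This gives the prefactor in Eq. (2).

The other factors depend on one scale each:

$$\ln J=\sum_n (a\kappa)^nj_n(\epsilon),\qquad \ln(\mathcal V/\mathcal N)=\sum_n(a\kappa_m)^nv_n(\epsilon).$$

Since Eq. (8) is of first order, $\kappa^nj_n-\kappa_m^nv_n$ must be finite for all $L$ when $n\ge2$. Its derivative with respect to $L$ shows that $j_n$ has at most a simple pole. The limit $\epsilon\to0$ is therefore linear in $L$, which establishes the form of Eq. (2).

The factor $\mathcal V$ is the photonic part of $Z_J$ in Ref. [16]. Its logarithm is

$$\begin{aligned}\ln\mathcal V={}&a\kappa_m\Big(\frac1{\epsilon^2}+\frac1{2\epsilon}+2+\frac{\zeta_2}2\Big)+a^2\kappa_m^2\Big[\frac1\epsilon\Big(\frac3{16}-\frac32\zeta_2+3\zeta_3\Big)\\&+\frac{177}{32}+\frac{11}2\zeta_2-12\zeta_2\ln2-\frac32\zeta_3-\frac{21}2\zeta_4\Big].\end{aligned}\tag{9}$$

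It remains to calculate $J$ and $\mathcal N$.

## III. Calculation of hard photon emission

### A. One photon

A photon with energy fraction $x$ is emitted with probability $a\kappa\,dx\,(x\bar x)^{-2\epsilon}P(x)[d\theta]/\theta^2$, where $P(x)=2\bar x/x+(1-\epsilon)x$. Define

$$p(k,l)=\int_0^1dx\,x^{-k\epsilon}\bar x^{-l\epsilon}P=\frac{\Gamma_k\Gamma_l}{\Gamma_{k+l}\,[1-(k+l)\epsilon]}\Big[-\frac{2(1-l\epsilon)}{k\epsilon}+\frac{(1-\epsilon)(1-k\epsilon)}{2-(k+l)\epsilon}\Big].$$

Then

$$j_1=-\frac{p(2,2)}{\epsilon\Gamma_1}=\frac{\Gamma_2^2}{\epsilon^2\Gamma_1\Gamma_4}\Big(1+\frac32\epsilon+\frac{13}2\epsilon^2+26\epsilon^3+104\epsilon^4+\dots\Big).\tag{10}$$

Equations (8)–(10) reproduce $f_1$.

The one-loop correction [18] adds to $P$ the term $a\kappa(x\bar x\theta^2)^{-\epsilon}\cos(\pi\epsilon)(\Gamma_{-1}\Gamma_1^2/\Gamma_2)P_1$, with

$$P_1=\frac{2P}{\epsilon^2}\Big[1-{}_2F_1\Big(1,-\epsilon;1-\epsilon;-\frac x{\bar x}\Big)\Big]-\frac{1-\epsilon x}{1-2\epsilon}.$$

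The hypergeometric function equals $\bar x^{-\epsilon}[1+\epsilon^2\mathrm{Li}_2+\epsilon^3(\mathrm{Li}_3-S_{1,2})+\dots]$, where the polylogarithms have argument $x$. With $P_0=P|_{\epsilon=0}$, we need

$$\begin{aligned}&\int_0^1 P_0\,\mathrm{Li}_2=\tfrac{13}8-\tfrac32\zeta_2+2\zeta_3,\qquad \int_0^1 x\,\mathrm{Li}_2=\tfrac12\zeta_2-\tfrac38,\\&\int_0^1 P_0\ln x\;\mathrm{Li}_2=-\tfrac{85}{16}+\tfrac72\zeta_2-2\zeta_4,\\&\int_0^1 P_0\ln\bar x\;\mathrm{Li}_2=-\tfrac{71}{16}+\tfrac54\zeta_2+3\zeta_3-\tfrac52\zeta_4,\\&\int_0^1 P_0(\mathrm{Li}_3-S_{1,2})=-\tfrac{27}8+\tfrac74\zeta_2+\tfrac32\zeta_4 .\end{aligned}$$

They combine into $I=\frac{13}8-\frac32\zeta_2+2\zeta_3+\epsilon\big(\frac{491}{16}-\frac{57}4\zeta_2-12\zeta_3+\frac{35}2\zeta_4\big)$. The contribution to $J$, in units of $(a\kappa)^2$, is

$$\begin{aligned}J_V&=-\frac{\cos(\pi\epsilon)\Gamma_{-1}\Gamma_1}{2\epsilon\Gamma_2}\Big\{\frac2{\epsilon^2}\big[p(3,3)-p(3,4)\big]-2I-1-\frac{15}2\epsilon\Big\}\\&=\frac{2\zeta_2-\frac54}{\epsilon^2}+\frac{-\frac{31}2+3\zeta_2+22\zeta_3}{\epsilon}-\frac{575}4+\frac{137}4\zeta_2+33\zeta_3+100\zeta_4 .\end{aligned}\tag{11}$$

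### B. Two photons: singular part

Let $z_1,z_2$ be the energy fractions of the photons and $z_3=1-z_1-z_2$ that of the electron. The invariants are $s_{i3}=z_iz_3\theta_i^2$ and $s_{12}=z_1z_2(\theta_1-\theta_2)^2$, with sum $s_{123}$. The abelian triple collinear splitting function [19] gives

$$\int dz_1dz_2\,(z_1z_2z_3)^{1-2\epsilon}\int_{\theta_1,\theta_2<1}[d\theta_1][d\theta_2]\,(W_A+W_B),$$

$$W_A=\frac{z_3}{2s_{13}s_{23}}\Big[\frac{1+z_3^2-\epsilon(z_1^2+z_2^2)}{z_1z_2}-\epsilon(1+\epsilon)\Big],$$

$$W_B=\frac1{s_{123}s_{13}}\Big[\frac{z_3\bar z_1+\bar z_2^3-\epsilon\bar z_2(z_1^2+z_1z_2+z_2^2)}{z_1z_2}+\epsilon^2(1+z_3)\Big]+\frac{1-\epsilon}{s_{123}^2}\Big[\epsilon-(1-\epsilon)\frac{s_{23}}{s_{13}}\Big].$$

The terms with $1\leftrightarrow2$ have cancelled the factor $1/2!$.

In $W_A$ the angular integrals factorize and the $z$ integrals are of Dirichlet type:

$$J_A=\frac{\Gamma_2^3}{8\epsilon^4\Gamma_1^2\Gamma_6}\Big[1+\frac{1-3\epsilon+4\epsilon^2-6\epsilon^3-2\epsilon^4}{(1-3\epsilon)(1-6\epsilon)}\Big].\tag{12}$$

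In $W_B$ we put $z_2=y$, $z_1=x\bar y$ and $\vartheta=\theta_2-x\theta_1$. Then $s_{123}=\bar yT$ with $T=x\bar x\theta_1^2+y\vartheta^2$, and the integrand becomes

$$dx\,dy\,(x\bar xy\bar y^2)^{-2\epsilon}[d\theta_1][d\vartheta]\Big\{\frac{n_B}{\theta_1^2T}+\frac{1-\epsilon}{T^2}\Big[\epsilon x\bar xy\bar y-(1-\epsilon)\bar xy^2\frac{\theta_2^2}{\theta_1^2}\Big]\Big\},\tag{13}$$

$$n_B=\frac{\bar x(1-x\bar y)+\bar y^2-\epsilon(x^2\bar y^2+xy\bar y+y^2)}{x}+\epsilon^2y(1+\bar x\bar y).$$

We first integrate over the simpler region $\theta_1,\vartheta<1$, which has the same singular limits. Subtracting a simpler observable is a familiar device in QCD resummation [20]. The difference is added in Section III C.

In this region $\theta_2^2$ may be replaced by $\vartheta^2+x^2\theta_1^2$. We use

$$\frac1T\Big\{1,\ \frac{x\bar x\theta_1^2}T,\ \frac{y\vartheta^2}T\Big\}=\int\frac{ds}{2\pi i}\frac{\pi}{\sin\pi s}(x\bar x\theta_1^2)^{-s}(y\vartheta^2)^{s-1}\{1,\ s,\ 1-s\}.$$

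After the integration over the angles and $x$,

$$J_{ref}=\frac1{\Gamma_1^2}\int\frac{ds}{2\pi i}\,\frac\pi{\sin\pi s}\,\frac{N(s)}{\epsilon^2-s^2},\qquad 0<\mathrm{Re}\,s<-\epsilon,\tag{14}$$

where, with $\nu=s+2\epsilon$,

$$N(s)=\frac{\Gamma^2(1-\nu)}{\Gamma(1-2\nu)}\int_0^1dy\,y^{s-1-2\epsilon}\bar y^{-4\epsilon}\Big[-\frac{yP(y)}\nu+\frac{n_0}{1-2\nu}\Big],$$

$$n_0=-\tfrac12(3+\epsilon)+\epsilon(1+\epsilon)y+\tfrac12\epsilon(1-\epsilon)y^2+\tfrac12s(1-\epsilon^2)y\bar y .$$

We move the contour to $\mathrm{Re}\,s=1/4$. The poles at $s=-\epsilon$ and $s=-2\epsilon$ contribute

$$J_{I}=\frac{\Gamma_{-1}\Gamma_1\Gamma_3\Gamma_4}{3\epsilon^4\Gamma_2\Gamma_7}\Big(1+3\epsilon+\frac{143}8\epsilon^2+\frac{1871}{16}\epsilon^3+\frac{25673}{32}\epsilon^4+\dots\Big),$$

$$J_{II}=-\frac{\Gamma_{-2}\Gamma_2\Gamma_4^2}{12\epsilon^4\Gamma_1^2\Gamma_8}\,\frac{1-5\epsilon+\epsilon^2}{1-8\epsilon}.$$

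Together with Eqs. (10) and (12),

$$J_A+J_I+J_{II}-\frac{j_1^2}2=\frac{\frac54-2\zeta_2}{\epsilon^2}+\frac{\frac{277}{16}-6\zeta_2-18\zeta_3}\epsilon+\frac{5007}{32}-\frac{187}4\zeta_2-54\zeta_3-66\zeta_4 .\tag{15}$$

On the new contour we can set $\epsilon=0$. The remainder of Eq. (14) is $-\int\frac{ds}{2\pi i}\,G_0(s)/s^2$, with

$$G_0(s)=\frac{\pi\,N(s)|_{\epsilon=0}}{\sin\pi s}=-\frac2{s^3}-\frac{19}{4s}+4\zeta_3-\frac{31}8+\Big(6\zeta_4-\frac{221}{16}\Big)s+O(s^2).\tag{16}$$

### C. Two photons: finite part

In the difference between the true cone and the reference region, we integrate over the common scale of the angles. Then $\theta_1$ is a unit vector, and the difference is

$$-\int dx\,dy\,\frac{d^2\theta_2}\pi\,W\,\big(\ln_+\theta_2^2-\ln_+\vartheta^2\big),\tag{17}$$

$$W=\frac1T\Big[\frac{1+\bar y^2}x-1-\bar y+x\bar y\Big]-\frac{\bar xy^2\theta_2^2}{T^2},$$

where $\ln_+t=\max(\ln t,0)$. We have $|W|\le\mathrm{const}/(xT)$, and the difference of logarithms is bounded by $\mathrm{const}\cdot x/(1+|\vartheta|)$. The integral converges absolutely, which justifies setting $\epsilon=0$.

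Define

$$G(s)=\int dx\,dy\,\frac{d^2\theta_2}{\pi}\,W\,(\theta_2^2)^{-s},$$

with the $x$ integral understood by analytic continuation. The same transform with $\vartheta$ in place of $\theta_2$ in the last factor is $G_0(s)$. The integral for $G-G_0$ converges for $|\mathrm{Re}\,s|<1/2$.

Insert $\ln_+t=\int_{\mathrm{Re}\,s=-1/4}\frac{ds}{2\pi i}\,t^{-s}/s^2$ into Eq. (17) and add the remainder of Eq. (14). The two integrals of $G_0$ cancel up to a residue:

$$J_{fin}=-\operatorname*{Res}_{s=0}\frac{G_0(s)}{s^2}-\int_{\mathrm{Re}\,s=-1/4}\frac{ds}{2\pi i}\frac{G(s)}{s^2}.\tag{18}$$

The function $G$ can be found in closed form. We represent $1/T$ as above, with Mellin variable $w$, and use

$$\int\frac{d^2\theta_2}\pi(\theta_2^2)^{-s}(\vartheta^2)^{w-1}=x^{2(w-s)}\frac{\Gamma(1-s)\Gamma(w)\Gamma(s-w)}{\Gamma(s)\Gamma(1-w)\Gamma(1+w-s)}.$$

After the $x$ and $y$ integrations, every term has the form

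$$\langle r\rangle=\int\frac{dw}{2\pi i}K(w)\,r(w),\qquad K=\frac{\Gamma(1-s)}{\Gamma(s)\Gamma(1-2s)}\,\frac{\Gamma^2(w)\Gamma(w-2s)\Gamma(s-w)\Gamma(1-w)}{\Gamma(1+w-s)},$$

where $r$ is rational and the contour separates the left and right series of poles.

The term $y^l/(xT)$ gives $r=1/(w+l)$. One additional power of $x$ multiplies this by $(w-2s)/(1-2s)$, and a second one by $(w-2s+1)/(2-2s)$. The $1/T^2$ term of $W$ gives

$$r=-\frac{(1-s)(w-2s)}{2(1-2s)(w+1)},$$

with the contour passing to the right of $w=1$. The residue of $K$ at this point is $(1-s)^{-2}$. With $Y_l=\langle1/(w+l)\rangle$ we obtain

$$\begin{aligned}G={}&-\Big[\frac1{2(1-s)}+\frac{1-s}{2(1-2s)}\Big]\langle1\rangle+\Big[\frac2{1-2s}-\frac s{1-s}\Big]Y_0\\&-\Big[2+\frac{1+2s}{1-2s}\Big(\frac1{1-s}-\frac{1-s}2\Big)\Big]Y_1+Y_2-\frac1{4(1-s)} .\end{aligned}\tag{19}$$

The kernel obeys $(w+1-s)^2K(w+1)=w(w-2s)K(w)$. Shifting the contour by one unit therefore gives

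$$\big\langle w(w-2s)\,r(w+1)-(w-s)^2\,r(w)\big\rangle=r(1).$$

For $r=1$ and $r=1/(w+l)$ this yields

$$\langle1\rangle=-\frac1{s^2},\qquad(l+1)(l+1+2s)Y_{l+1}=(l+s)^2Y_l-\frac1{s^2}+\frac1{l+1}.\tag{20}$$

Only $Y_0$ is left. It is fixed by $\int dx\,dy/T$, which is the one-loop triangle function [21]:

$$\int\frac{dx\,dy}{T}=-\int_0^1d\xi\,\frac{\ln(\xi^2\theta_2^2)}{(\theta_1-\xi\theta_2)^2}.$$

For $t=\theta_2^2<1$ its azimuthal average is

$$\Phi(t)=\sum_{k\ge0}t^k\Big[\frac2{(2k+1)^2}-\frac{\ln t}{2k+1}\Big],$$

and $\Phi(1/t)=t\,\Phi(t)$. Termwise integration gives $\int_0^\infty dt\,t^{-s}\Phi=[\psi'(1-s)-\psi'(s)]/(2s-1)$. By the rules above, the same quantity equals $(\langle1\rangle-2sY_0)/(1-2s)$. Hence

$$Y_0=\Psi-\frac1{s^3},\qquad\Psi(s)=\frac{\psi'(1-s)-\psi'(1+s)}{2s}=\sum_{n\ge1}\frac{2n}{(n^2-s^2)^2}.$$

Equations (19) and (20) now give

$$\begin{aligned}G={}&\frac{8+12s-13s^2+17s^3-6s^4}{4(1-4s^2)}\,\Psi-\frac2{s^3}-\frac{19}{4s}+\frac38\\&-\frac{25}{4(1-2s)}+\frac{15}{8(1+2s)}+\frac1{4(1-s)}-\frac1{8(1+s)} .\end{aligned}\tag{21}$$

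As checks, the poles at $s=\pm1/2$ cancel, and comparison with Eq. (16) shows that $G-G_0$ vanishes at $s=0$, as its definition requires.

The coefficient of $\Psi$ in $G/s^2$ is

$$\frac2{s^2}+\frac3s+\frac38+\frac{35+130s}{8(1-4s^2)}.$$

On the contour of Eq. (18),

$$\int\frac{ds}{2\pi i}\,\Psi\,\Big\{\frac1{s^2},\frac1s,1,\frac1{1-4s^2},\frac s{1-4s^2}\Big\}=\Big\{\frac32\zeta_4,\,-\zeta_3,\,\frac{\zeta_2}2,\,2-\zeta_2,\,0\Big\}.$$

The rational part of $G$ contributes $29/8$ to the integral, from the poles at $s=-1/2$ and $s=-1$. Thus

$$J_{fin}=\frac{23}{16}+\frac{67}{16}\zeta_2+3\zeta_3-9\zeta_4 .\tag{22}$$

The sum of Eqs. (11), (15) and (22) is

$$j_2=\frac1\epsilon\Big(\frac{29}{16}-3\zeta_2+4\zeta_3\Big)+\frac{453}{32}-\frac{133}{16}\zeta_2-18\zeta_3+25\zeta_4 .\tag{23}$$

Only a simple pole survives, as Section II requires. Multiplied by $-2$, its residue is $\pi^2-8\zeta_3-29/8$, the abelian coefficient found for collinear quark splitting in Ref. [22].

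## IV. Cancellation between hard photon and electron mass terms

The pole in Eq. (23) differs from that in Eq. (9). The reason is that the diagrams with two crossed photons also have a cut through three leptons. It is the exchange interference in $e^-\to e^+e^-e^-$, which our selection excludes.

By fermion number conservation, the probabilities of all final states at the scale $m$ add up to one [17]. Hence

$$\mathcal N=1-a^2\kappa_m^2X+O(a^3),$$

where $X$ is the integrated exchange interference. It is the first moment of a fragmentation function calculated in Ref. [17]. We evaluate it directly.

### A. Exchange interference

In this section the index 1 denotes the positron and 2, 3 the electrons, with momenta $q_i$. Put $q=q_1+q_2+q_3$, $s_{ij}=(q_i+q_j)^2$ and $D=q^2-m^2$. The fractions are $z_i=n\cdot q_i$, where $n^2=0$ and $n\cdot q=1$. The phase space has the form used in Section III B, with unrestricted angles. The integrand is

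$$W_X=-\frac{\mathrm{Tr}\big[(\hat q_3+m)O^\mu\hat n\,\bar O^\nu(\hat q_2+m)\gamma_\mu(\hat q_1-m)\gamma_\nu\big]}{16\,s_{12}s_{13}},$$

$$O^\mu=\frac{\gamma^\mu(\hat q+m)}D-\frac{n^\mu}{\bar z_3},\qquad\bar O^\nu=\frac{(\hat q+m)\gamma^\nu}D-\frac{n^\nu}{\bar z_2}.$$

We take the trace and use the symmetry $2\leftrightarrow3$ of the phase space (cf. Refs. [19, 23]):

$$\begin{aligned}W_X={}&\frac{1-\epsilon}{D^2}\Big[\frac{2(s_{23}-4m^2-\xi D)}{s_{12}}-\epsilon\Big]+h\Big[\frac{\bar z_3}{Ds_{12}}-\frac{z_1}{2s_{12}s_{13}}\Big]\\&+\frac1{s_{12}s_{13}}\Big[\frac{4m^4}{D^2}+\frac{2m^2z_3}D\Big]+\frac{2m^2}{Ds_{12}s_{13}}\,\frac{z_1-z_2}{\bar z_3},\end{aligned}\tag{24}$$

where $\xi=z_2/\bar z_3$ and

$$h=h_0-\epsilon h_1-\epsilon^2,\qquad h_0=\frac{1+z_1^2}{\bar z_2\bar z_3},\qquad h_1=1+\frac{\bar z_2}{\bar z_3}+\frac{\bar z_3}{\bar z_2}.$$

Terms of order $\epsilon m^2$ and $\epsilon m^4$ multiply convergent integrals and are not needed. We call the integrals of the four terms $X_1,\dots,X_4$.

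Let $y=\bar z_3$. Let $k$ be the transverse momentum of the pair (1,2) and $l$ its relative transverse momentum. Then

$$s_{12}=\frac{l^2+m^2}{\xi\bar\xi},\qquad D=\frac{k^2+\bar ys_{12}+y^2m^2}{y\bar y},$$

and the measure is $dy\,d\xi\,[dk][dl]/(y\bar y\xi\bar\xi)$. Averaging over the azimuth and over $\xi\leftrightarrow\bar\xi$ turns the first bracket of Eq. (24) into $-1-\epsilon-4m^2/s_{12}$. With $d^2z=dz_1dz_2$,

$$\begin{aligned}X_1&=-\frac1{2\epsilon}\int d^2z\Big(\frac{z_1z_2z_3}{\bar z_1^2\bar z_2^2\bar z_3^2}\Big)^\epsilon-4\int dy\,d\xi\,\frac{\bar y}y\ln\frac{(1-y\xi)(1-y\bar\xi)}{\bar y}\\&=-\frac1{4\epsilon}+\frac38-4(5-3\zeta_2).\end{aligned}\tag{25}$$

For $X_2$ put $A=\ln[z_1/(\bar z_2\bar z_3)]$ and $B=\ln[z_2\bar z_2/(z_3\bar z_3)]$. The transverse integrals give

$$\begin{aligned}X_2&=\int d^2z\,h\Big[\frac{\Gamma_{-2}\,e^{\epsilon(A+B)}-\Gamma_{-1}^2e^{2\epsilon A}}{2\epsilon^2}+\mathrm{Li}_2\Big(-\frac{z_1z_2}{z_3}\Big)\Big]\\&=\int d^2z\,h\Big[-\frac A{2\epsilon}+\frac{\zeta_2}2+\frac{B^2-3A^2}4+\mathrm{Li}_2\Big(-\frac{z_1z_2}{z_3}\Big)\Big],\end{aligned}$$

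where terms odd in $B$ vanish by symmetry. At fixed $z_1=z$, the finite part proportional to $h_0$ reproduces the weight three function that multiplies $(1+z^2)/(1+z)$ in Ref. [17].

With $\xi'=z_3/\bar z_2$ one has $A=\ln(1-\xi\xi')$, $B=\ln(\xi/\xi')$ and

$$d^2z\,h_0=d\xi\,d\xi'\Big[\frac1{1-\xi\xi'}+\frac{\bar\xi^2\bar\xi'^2}{(1-\xi\xi')^3}\Big].$$

The required integrals are

$$\begin{aligned}&\int d^2z\,h_0e^{\nu A}=[\psi(1+\nu)+\gamma]\Big[\frac2\nu+\frac6{(1-\nu)(2-\nu)}\Big]-\frac{3(1+\nu)}{(1-\nu)(2-\nu)},\\&\int d^2z\,h_0B^2=4\zeta_4+8\zeta_2-15,\qquad\int d^2z\,h_1A=\tfrac12-\zeta_2,\\&\int d^2z\,h_0\mathrm{Li}_2\Big(-\frac{z_1z_2}{z_3}\Big)=2\int_0^1dz\frac{1+z^2}{1+z}\big[\mathrm{Li}_3(z^2)-\ln z\,\mathrm{Li}_2(z^2)-\zeta_3\big]=\tfrac{15}2-4\zeta_2-2\zeta_4 .\end{aligned}$$

The first follows by integrating at fixed $\xi\xi'$, and the second by expanding in $\xi\xi'$. The result is

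$$X_2=\frac1\epsilon\Big(\frac{15}8-\frac32\zeta_2+\zeta_3\Big)+\frac{181}{16}-10\zeta_2+\frac92\zeta_3-\frac32\zeta_4 .\tag{26}$$

### B. Terms proportional to the mass

In four dimensions the measure is $dq^2\,ds_{12}\,ds_{13}/q^2$, with an average over the direction of $n$ in the rest frame of $q$. We set $4m^2=1$ and $s_{12}=c^2$, with $c=\cosh\tau$ and $\beta=\tanh\tau$. Let $\chi$ be the rapidity of electron 3 in the rest frame of the pair (1,2). Then

$$D=c(c+\cosh\chi),\qquad\int\frac{ds_{13}}{s_{13}}=2\varphi,\qquad\varphi=\ln\frac{\cosh[(\chi+\tau)/2]}{\cosh[(\chi-\tau)/2]}.$$

In $X_3$ the average of $z_3$ is $(q^2+\frac14-c^2)/(2q^2)$. An integration by parts in $q^2$ gives

$$\begin{aligned}X_3&=\int d\ln c^2\int_0^\tau2\,d\varphi\Big[\frac1D+\frac{c^2-\frac14}{q^2}-(2+4c^2)\ln\frac{q^2}D\Big]\\&=\int d\ln c^2\Big[\frac{2(\tau-\beta)}{\sinh^2\tau}+(8c^2-2)\tau-8\beta c^2\lambda-(2+4c^2)U\Big],\end{aligned}$$

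where $\lambda=\ln2c$ and $U=2\int_0^\tau d\varphi\,\ln(q^2/D)$.

We have $q^2/D=(\cosh\chi+\cosh\lambda)/(\cosh\chi+c)$. Treating $\lambda$ as independent and differentiating with respect to it, one finds

$$U=\Big(\int_{\lambda-\tau}^{\lambda+\tau}-\int_0^{2\tau}\Big)dt\;t\coth\frac t2.$$

Along $\lambda=\ln 2c$ this gives $dU/d\tau=6\lambda-2\tau\beta-4\tau/\beta$, and

$$\int U\,d\ln c^2=-2\int_0^\infty d\tau\,\lambda\frac{dU}{d\tau}=6\zeta_2\ln2-\frac{11}2\zeta_3 .$$

After the term $4c^2U$ is integrated by parts, the other terms of $X_3$ sum to $\zeta_2-1$. Therefore

$$X_3=\zeta_2-1-12\zeta_2\ln2+11\zeta_3 .\tag{27}$$

For $X_4$ put $g_\pm=\ln[1+e^{\pm\chi}/(2c)]$ and $s_0=(1+c\cosh\chi)/2$. The angular average and the $s_{13}$ integral are

$$\frac{z_1-z_2}{\bar z_3}\to4q^2(s_0-s_{13})\frac\partial{\partial q^2}\frac{e^\chi g_--e^{-\chi}g_+}{\sinh\chi},$$

$$\int ds_{13}\frac{s_0-s_{13}}{s_{13}}=\frac Dc(\varphi\cosh\varphi-\sinh\varphi).$$

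We integrate by parts in $q^2$ and absorb $g_-$ by extending $\chi$ to negative values. With $x=e^{\varphi-\tau}$ and $v=(1+x)(1-\beta)/2$,

$$\begin{aligned}X_4&=4\int_0^1d\beta\int_{-\tau}^\tau d\varphi\;\varphi\,[\cosh(\tau-\varphi)-1]\,g_+\\&=2\int_0^1\frac{dx\,\bar x^2}{x^2(1+x)}\int_0^xdv\,\ln\frac{\bar v}{\bar x}\,\ln\frac{x^2(1+x-v)}v .\end{aligned}$$

The inner integral is

$$\mathrm{Li}_2(x)-\frac x2\mathrm{Li}_2(x^2)-(x+\ln\bar x)\ln x-(1+x)(1+\ln\bar x)\ln(1+x).$$

The remaining integrals are standard and give

$$X_4=8-4\zeta_2+24\zeta_2\ln2-24\zeta_3 .\tag{28}$$

### C. Sum of the contributions

Equations (25)–(28) add up to

$$X=\frac1\epsilon\Big(\frac{13}8-\frac32\zeta_2+\zeta_3\Big)-\frac{21}{16}-\zeta_2+12\zeta_2\ln2-\frac{17}2\zeta_3-\frac32\zeta_4 .\tag{29}$$

Adding the second order term of Eq. (9), we obtain

$$v_2=\frac1\epsilon\Big(\frac{29}{16}-3\zeta_2+4\zeta_3\Big)+\frac{135}{32}+\frac92\zeta_2-10\zeta_3-12\zeta_4 .\tag{30}$$

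The poles of Eqs. (23) and (30) were obtained independently, and they coincide. The terms $\zeta_2\ln2$ have also cancelled between $X$ and $\mathcal V$. The limit $\epsilon\to0$ of $\kappa^2j_2-\kappa_m^2v_2$ is $f_2$ of Eq. (4).

## V. Application to experiment

### A. Unpolarized cross section

The calorimetric cross section is obtained by multiplying the spectrometer cross section [4, 6] by $R$. As an example, take $Q^2=3$ GeV$^2$, $E'=1$ GeV, $Z=1$ and the cone $\eta=0.01$ of Ref. [5]. Then $L=11.25$ and $b=0.0834$, and Eq. (2) without the terms $n\ge3$ gives:

| $\Delta$ | first order, $1+af_1$ | $R$ |
|---|---|---|
| 0.03 | 1.061 | 1.066 |
| 0.005 | 1.104 | 1.113 |

Higher orders add 0.5–0.9% of the spectrometer cross section. Almost all of this comes from the exponential of $f_1$ and from the factors $F$. The term $a^2f_2=-2.5\times10^{-5}$ is the second order error of that approximation. For this cone it is smaller than the neglected first order power corrections.

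The target charge enters $R$ only through $F$. The charge-odd part of $\ln R$ is

$$16\zeta_2\,a^2Z(L-1)\ln\rho+O(a^3).$$

It has no first order term, and it contains no $\ln\Delta$ at any order. Hard collinear photons therefore cannot compensate the soft interference $-8aZ\ln\rho\,\ln(1/\Delta)$.

At first order, the same follows from the formulae of Ref. [5] itself. In the notation of that paper, the two charge-odd terms of its Eq. (36) are proportional to $y_mA$ and $-y_m^2B/r$, with a common factor. Its definitions give $B=(r+z)A$ and $y_m=r/(r+z)$, so their sum is zero.

The actual first order effect is suppressed by $\eta$, and its logarithmic part follows from the soft spectrum. Let $\lambda_i=\ln(1-\mathbf v_i\cdot\mathbf n)$, where $\mathbf v_i$ is the velocity of the particle with momentum $p_i$ and $\mathbf n$ is the photon direction. With gradients taken on the unit sphere, the spectrum is

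$$\frac\alpha{4\pi^2}\frac{d\omega}\omega\,d\Omega\,\big|\nabla(\lambda_3-\lambda_1-Z\lambda_4)\big|^2.$$

Over a narrow cone, $\int d\Omega\,\nabla\lambda_3\cdot\nabla\lambda_4=2\pi\eta\,\nabla^2\lambda_4$. On the axis, $\nabla^2\lambda_4=\rho^{-2}-1$ and $\nabla\lambda_1\cdot\nabla\lambda_4=(E'/M)(1+\cos\theta_e)$. Hence

$$\delta^{odd}_{cone}=\frac{Z\alpha}\pi\,\eta\Big\{\Big[1-\frac1{\rho^2}+\frac{E'}M(1+\cos\theta_e)\Big]\ln\frac1\Delta+O(1)\Big\}.\tag{31}$$

In the example above, this removes 0.6% of the charge-odd soft logarithm. The interference term of Ref. [4] must therefore be kept in a Rosenbluth analysis of calorimetric data.

### B. Polarization observables

In Eq. (6), the spins of the beam, the target and the recoil proton appear only in $H$. The factor $R$ is thus common to all polarized cross sections. Up to power corrections, the recoil polarizations $P_L$ and $P_T$ are each the same for the two selections.

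## VI. Conclusions

We have obtained the complete order $\alpha^2$ correction due to hard photons in a narrow cone around the scattered electron, Eqs. (2)–(4). It does not depend on the proton structure or on the polarizations. The exponential form also fixes the photonic terms $\alpha^nL^n$ and $\alpha^nL^{n-1}$ for every $n$, with their dependence on the inelasticity cut. The compensation of the charge-odd soft photon term reported in Ref. [5] does not take place.

The result holds at leading power, for a cone centered on the electron. Real pair production, where an experiment accepts it, has to be added separately. Apart from $b$, nothing in the derivation depends on the target. The same formula therefore relates dressed and bare leptons in other exclusive processes, and it provides an analytic test for second order Monte Carlo codes.

## References

[1] A. I. Akhiezer and M. P. Rekalo, Sov. Phys. Dokl. **13**, 572 (1968).

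[2] C. F. Perdrisat, V. Punjabi and M. Vanderhaeghen, Prog. Part. Nucl. Phys. **59**, 694 (2007).

[3] L. W. Mo and Y.-S. Tsai, Rev. Mod. Phys. **41**, 205 (1969).

[4] L. C. Maximon and J. A. Tjon, Phys. Rev. C **62**, 054320 (2000).

[5] E. A. Kuraev, A. I. Ahmadov, Yu. M. Bystritskiy and E. Tomasi-Gustafsson, arXiv:1311.0370.

[6] R. J. Hill, Phys. Rev. D **95**, 013001 (2017).

[7] R.-D. Bucoveanu and H. Spiesberger, Eur. Phys. J. A **55**, 57 (2019).

[8] T. Engel et al., Eur. Phys. J. A **59**, 253 (2023); M. Ronchi, arXiv:2610.03486.

[9] D. Crowe, S. M. Hasan and D. Wackeroth, arXiv:2605.31123.

[10] M. Caffo, R. Gatto and E. Remiddi, Nucl. Phys. B **252**, 378 (1985).

[11] O. Tomalak, Q. Chen, R. J. Hill, K. S. McFarland and C. Wret, arXiv:2204.11379.

[12] A. B. Arbuzov et al., Nucl. Phys. B **485**, 457 (1997); N. P. Merenkov, JETP **85**, 217 (1997).

[13] T. Becher, M. Neubert, L. Rothen and D. Y. Shao, arXiv:1508.06645; arXiv:1605.02737.

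[14] H.-Y. Liu, X. Liu and S.-O. Moch, Phys. Rev. D **104**, 014016 (2021).

[15] D. R. Yennie, S. C. Frautschi and H. Suura, Ann. Phys. **13**, 379 (1961).

[16] T. Becher and K. Melnikov, arXiv:0704.3582; see also A. Mitov and S. Moch, JHEP **05**, 001 (2007).

[17] K. Melnikov and A. Mitov, arXiv:hep-ph/0404143.

[18] Z. Bern, V. Del Duca, W. B. Kilgore and C. R. Schmidt, Phys. Rev. D **60**, 116001 (1999); D. A. Kosower and P. Uwer, Nucl. Phys. B **563**, 477 (1999).

[19] S. Catani and M. Grazzini, Nucl. Phys. B **570**, 287 (2000).

[20] A. Banfi, G. P. Salam and G. Zanderighi, JHEP **01**, 018 (2002).

[21] N. I. Ussyukina and A. I. Davydychev, Phys. Lett. B **298**, 363 (1993).

[22] M. Dasgupta and B. K. El-Menoufi, JHEP **12**, 158 (2021).

[23] P. K. Dhani, G. Rodrigo and G. F. R. Sborlini, arXiv:2310.05803; E. Craft et al., arXiv:2310.06736.
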